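\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,enumerate,hyperref}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defn}{Definition}
\renewcommand{\qedsymbol}{$\rhd$}
\renewcommand{\epsilon}{\varepsilon}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\title[Navier--Stokes with multiplicative white noise]{The 3d Navier--Stokes equations with multiplicative white noise come down from infinity}
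\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We renormalise the incompressible Navier--Stokes equations on the $3$-dimensional torus with a multiplicative space white noise, and construct global Leray solutions. Although the noise acts linearly, it exerts a quadratic drag on every large solution. As a result, almost surely, all Leray solutions satisfy $\|u(t)\|_{L^2}\le(16\pi+\eta)/t+C_\eta$ for every $\eta>0$, whatever their initial data, and the constant $16\pi$ is optimal. When the viscosity and the noise tend to zero at the same rate, every Leray solution with non-zero data loses a fixed fraction of its energy, and the limit dynamics is the Euler equation with an explicit drag of Forchheimer type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Regularity structures \cite{H} and paracontrolled calculus \cite{GIP} have settled the local in time theory of a large class of singular stochastic PDEs. Large solutions are less well understood. To control them, one usually starts from a coercive feature of the deterministic equation and proves that it survives the noise. This is how Mourrat and Weber \cite{MW} showed that the $\Phi^4_3$ dynamics \emph{comes down from infinity}, meaning that it satisfies at positive times a bound independent of the initial condition. The cubic damping is responsible for that bound. We study here an equation of fluid mechanics which has no such damping, and where the noise creates one.

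Bailleul, Bernicot and Frey \cite{BBF} solved locally in time, under an assumption on its renormalisation, the $3$-dimensional Burgers system with a multiplicative space white noise. They presented that system as a step towards the incompressible equation
\begin{equation}\label{EqNS}
\partial_tu+(u\cdot\nabla)u+\nabla p=\Delta u+Mu,\qquad \div u=0,
\end{equation}
on $\T^3=\R^3/\mathbb Z^3$, which is our subject. Here $M=\sum_m\xi^mA_m$, where the $\xi^m$ are independent, time-independent white noises. All our results hold in two cases: the \emph{diagonal} noise $M=\mathrm{diag}(\xi^1,\xi^2,\xi^3)$ of \cite{BBF}, for which $A_m=e_m\otimes e_m$, and the \emph{scalar} noise $M=\xi\,\Id$.

One expects $u$ to have regularity $\frac12^-$, while $M$ has regularity $-\frac32^-$, so the product $Mu$ is undefined. Let $M_\epsilon$ be the regularisation of $M$ at scale $\epsilon$ by a smooth, radial, compactly supported mollifier, and consider
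\begin{equation}\label{EqReg}
\partial_tu+(u\cdot\nabla)u+\nabla p=\Delta u+(M_\epsilon-c_\epsilon)u,\qquad\div u=0.
\end{equation}
Write $\cH$ for the space of divergence-free fields in $L^2(\T^3)$, with norm $\|\cdot\|$, and $\mathbb P$ for the Leray projector. We show in Section \ref{SecSetting} that the operators $H_\epsilon=\mathbb P(-\Delta-M_\epsilon+c_\epsilon)$ have a limit $H$, with quadratic form $\cE$ and form domain $\cV$, and that $\int(u_1\cdot\nabla)u_2\cdot u_3$ has a limit $\cB(u_1,u_2,u_3)$ on $\cV^3$. A \textbf{weak solution} of \eqref{EqNS} is a weakly continuous $u\in L^\infty_{\rm loc}\cH\cap L^2_{\rm loc}\cV$ such that
\begin{equation}\label{EqWeak}
\frac{d}{dt}\langle u,\Phi\rangle+\cE(u,\Phi)+\cB(u,u,\Phi)=0\qquad\text{for all }\Phi\in\cV.
\end{equation}
It is a \textbf{Leray solution} if in addition, for $s=0$ and almost every $s>0$, and for all $t\ge s$,
\begin{equation}\label{EqEnergy}
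\tfrac12\|u(t)\|^2+\int_s^t\cE(u,u)\le\tfrac12\|u(s)\|^2.
\end{equation}

\begin{thm}\label{ThmLeray}
There are deterministic constants $c_\epsilon$ such that $H_\epsilon$ converges in probability, in the norm resolvent sense, to a self-adjoint operator $H$ on $\cH$ that is bounded below and has compact resolvent. Almost surely, the following holds.
\begin{enumerate}[\bf(a)]
\item Every $u_0\in\cH$ is the initial value of a global Leray solution, obtained as a subsequential limit of Leray solutions of \eqref{EqReg}.
\item If $u_0\in\cV$, there is a solution in $C([0,T];\cV)$ for some $T>0$. Every Leray solution started from $u_0$ coincides with it on $[0,T]$.
\end{enumerate}
\end{thm}

One may add any real number to $c_\epsilon$ without affecting this statement or the next ones. In particular $H$ may have negative eigenvalues, and \eqref{EqEnergy} alone then allows the energy to grow exponentially. Our main result says that large solutions do the opposite. For $b\in\R^3$, with $\hat b=b/|b|$, set
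\begin{equation}\label{EqF}
F(b):=\frac{|b|}{32\pi}\sum_mA_m\big(3\,\Id-\hat b\otimes\hat b\big)A_mb.
\end{equation}
Thus $F(b)=\frac{1}{16\pi}|b|b$ for the scalar noise, and $F^n(b)=\frac{1}{32\pi}|b|(3-\hat b_n^2)\,b^n$ for the diagonal noise. In both cases $b\cdot F(b)\ge|b|^3/16\pi$ and $F(e_1)=e_1/16\pi$.

\begin{thm}\label{ThmMain}
Almost surely, for every $\eta>0$ there are constants $C_\eta,\tau_\eta>0$ with the following properties.
\begin{enumerate}[\bf(a)]
\item For every weak solution and every time interval $I$ with $|I|\le\tau_\eta$,
\begin{equation}\label{EqLaw}
\int_I\cE(u,u)\ \ge\ (1-\eta)\int_I\!\int_{\T^3}u\cdot F(u)\ -\ C_\eta|I|^{-2/3}\int_I\|u\|^2.
\end{equation}
\item For every Leray solution and every $t>0$,
\begin{equation}\label{EqCDI}
\|u(t)\|\le\max\Big\{C_\eta,\ (1+\eta)\Big(\frac1{\|u_0\|}+\frac{t}{16\pi}\Big)^{-1}\Big\}.
\end{equation}
\end{enumerate}
The constant is optimal: with the supremum taken over all Leray solutions and all initial data,
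\begin{equation}\label{EqSharp}
\lim_{t\downarrow0}\ t\,\sup_u\|u(t)\|=16\pi.
\end{equation}
\end{thm}

The null set does not depend on the solution, so the data may depend on the noise in any way. No regularity or uniqueness is assumed. Without noise nothing of this kind holds, since every constant field is a stationary solution.

\begin{cor}\label{CorReg}
Almost surely on the event $\{H>0\}$, there is a finite time $T_*$ such that every Leray solution, whatever its initial value, belongs to $C([T_*,\infty);\cV)$.
\end{cor}

Large data are the same thing as small viscosity. If $u$ is a Leray solution, then $u^\nu(t):=\nu u(\nu t)$ solves
\begin{equation}\label{EqNu}
\partial_tu^\nu+(u^\nu\cdot\nabla)u^\nu+\nabla p^\nu=\nu\Delta u^\nu+\nu Mu^\nu,
\end{equation}
and we call it a Leray solution of \eqref{EqNu}. If $u^\nu(0)\to U_0\neq0$ in $\cH$, then \eqref{EqCDI} gives
\[
\limsup_{\nu\to0}\|u^\nu(t)\|\le\Big(\frac1{\|U_0\|}+\frac t{16\pi}\Big)^{-1}<\|U_0\|.
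\]
The right hand side of \eqref{EqNu} vanishes formally with $\nu$, yet the loss of energy persists, for all data and all Leray solutions. The next statement identifies the force behind it.

\begin{thm}\label{ThmLimit}
Almost surely, the following holds. Let $U\in C^1([0,T]\times\T^3)$ solve
\begin{equation}\label{EqEF}
\partial_tU+(U\cdot\nabla)U+\nabla P=-F(U),\qquad\div U=0,
\end{equation}
and let $u^\nu$ be any Leray solutions of \eqref{EqNu} with $u^\nu(0)\to U(0)$ in $\cH$. Then, as $\nu\to0$,
\[
\sup_{t\le T}\|u^\nu(t)-U(t)\|\to0,\qquad\nu\int_0^T\cE(u^\nu,u^\nu)\to\int_0^T\!\!\int_{\T^3}U\cdot F(U).
\]
\end{thm}

For a smooth potential $M$, the limit would be the undamped Euler equation.

The scalar analogue of $H$ is the Anderson Hamiltonian, constructed in \cite{AC,GUZ,Lab}. The Navier--Stokes equations with \emph{additive} space-time white noise were treated in \cite{ZZ,HZZ,HR}, among other works. For multiplicative singular noises, absence of explosion has recently been proved for generalised Anderson and KPZ equations \cite{CFW,ES,SS}. We know of no earlier result on \eqref{EqNS}, and of no other singular equation that comes down from infinity because of a linear noise term.

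Transport noises that are white in time can enhance dissipation and delay blow-up \cite{FL}; our noise is frozen in time. The mechanism here is closer in spirit to that of Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ}, in which transport drives a scalar out of the form domain of the dissipation. The dissipation anomalies of Bru\`e and De Lellis \cite{BDL} concern specially designed forces and solutions. Quadratic drags are known in porous media under the name of Forchheimer, and the tensor in \eqref{EqF} is that of Oseen's correction to Stokes' law. The inviscid limits of \cite{Ho,HH} in perforated domains lead to linear friction laws, and the nonlinear law of \cite{MM} is given by a cell problem for stationary flows. We borrow from homogenisation theory the use of oscillating test functions and of antisymmetric flux potentials.

We do not claim that Leray solutions are regular or unique for all times. Our argument relies on the energy inequality, so it does not decide whether solutions of the Burgers system of \cite{BBF} are global.

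Section \ref{SecNutshell} explains where the drag comes from. Section \ref{SecSetting} sets up the equation and proves Theorem \ref{ThmLeray}. The core of the work is Section \ref{SecLocal}, which describes large solutions at small scales. The remaining statements follow in Section \ref{SecGlobal}. The renormalisation step is done in Section \ref{SecRenorm}, the only place where regularity structures are used.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item Repeated space indices $i,l$ are summed. The divergence and the Stokes operator act on matrices column by column. Frequencies $k$ range over $2\pi\mathbb Z^3$, the symbol of $\mathbb P$ is $P(k)$, and $\mathbb Q=\Id-\mathbb P$. A symbol and its Fourier multiplier are denoted by the same letter.
\item The $\Delta_j$ are Littlewood--Paley blocks, $S_j=\sum_{j'<j}\Delta_{j'}$ has a radial non-increasing symbol, and $C^s=B^s_{\infty,\infty}$. We use freely the paraproduct estimates of \cite{BCD}.
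\item We fix $\sigma=\frac1{100}$, a small $\delta>0$, and $\alpha=\frac12-\kappa$ with $\kappa=\delta/10$. Constants in $\lesssim$ and $O(\cdot)$ may depend on the noise, but not on the solution or on the scales. Given a large parameter $a$, we write $A\lessapprox B$ for $A\lesssim a^{C\delta}B$, where $C$ is a numerical constant independent of $\delta$. Finitely many such constants occur, and $\delta$ is chosen so that $C\delta\le\sigma/100$ for all of them.
\item We set $[f]:=\|f\|_1^\alpha\|f\|_{W^{1,1}}^{1-\alpha}$. By interpolation, $|\langle g,f\rangle|\lesssim\|g\|_{C^{\alpha-1}}[f]$.
\end{itemize}

\section{The drag in a nutshell}\label{SecNutshell}

This section is heuristic, except for formula \eqref{EqFInt}, which is used later. Let $G$ be the multiplier $|k|^{-2}P(k)$, set to zero at $k=0$, and put $Z:=GM$.

A slow flow with local mean velocity $b$ looks like $b+Zb$. A fast flow sweeps this pattern away, and its response to the force $Mb$ is given by the Oseen operator $-\Delta+b\cdot\nabla$ instead. It looks like
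\[
b+Zb-\mu_bZb,\qquad\mu_b(k):=\frac{\mathrm i\,b\cdot k}{|k|^2+\mathrm i\,b\cdot k}.
\]
The counterterm is tuned to the slow flow, so the last term leaves a finite mean force. Set
\[
\mathsf s(k;b,e):=\sum_mP(k)A_mb\cdot A_me.
\]
Since $\operatorname{Re}\mu_b=|\mu_b|^2$, that force is $-F(b)$, where
\begin{equation}\label{EqFInt}
F(b)\cdot e=\int_{\R^3}\frac{|\mu_b(k)|^2}{|k|^2}\,\mathsf s(k;b,e)\,\frac{dk}{(2\pi)^3}.
\end{equation}
This agrees with \eqref{EqF}. Indeed, in polar coordinates $k=rn$ the radial integral equals $\frac\pi2|b\cdot n|$, and $\int_{S^2}|b\cdot n|P(n)\,dn=\frac\pi2|b|(3\,\Id-\hat b\otimes\hat b)$.

A Leray solution need not be close to a constant, and it may be correlated with the noise in an unknown way. We get around this by a dichotomy on space-time cubes slightly larger than the length $1/a$, where $a$ is the size of the velocity. The cubes on which the dissipation is much larger than $a^3$ are too few to matter. On most other cubes the velocity is nearly constant, and the equation itself forces the correlation with the noise predicted above. Only polynomially many test functions are needed at each scale, so a single event of full probability serves all solutions.

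\section{Functional setting}\label{SecSetting}

\subsection{A reference frame}

The exponential transform used for the parabolic Anderson model in \cite{HL,BBF} does not preserve incompressibility. We replace it by a matrix field $\Gamma$ with divergence-free columns. Set $X:=(\nabla Z,\Delta^{-1}\div M)$, and define $Z_\epsilon,X_\epsilon$ from $M_\epsilon$. Let $\eta_0$ be a small numerical constant. The following statement is proved in Section \ref{SecRenorm}.

\begin{prop}\label{PropFrame}
For small dyadic $r$ there are deterministic constants $c^r_\epsilon$ and events $\Omega_r$, whose probability tends to $1$ as $r\to0$, with the following property. Every sequence $\epsilon\to0$ has a subsequence along which, almost surely on $\Omega_r$ and for $\epsilon$ small, there are smooth matrix fields $\Gamma_\epsilon,R_\epsilon$ and a smooth row vector field $\Pi_\epsilon$ such that
\begin{equation}\label{EqFrame}
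-\Delta\Gamma_\epsilon+\nabla\Pi_\epsilon=(M_\epsilon-c_\epsilon^r)\Gamma_\epsilon+R_\epsilon,\qquad\div\Gamma_\epsilon=0,\qquad\|\Gamma_\epsilon-\Id\|_\infty\le\eta_0.
\end{equation}
The triple $(\Gamma_\epsilon,\Pi_\epsilon,R_\epsilon)$ converges in $C^\alpha\times C^{\alpha-1}\times L^\infty$ to a limit $(\Gamma,\Pi,R)$ that does not depend on the subsequence, and $M_\epsilon\to M$ in $C^{\alpha-2}$. Uniformly in $\epsilon$, for $|j-j'|\le1$ and $0\le s\le1$,
\begin{gather}
\|\Delta_j\Gamma_\epsilon-(\Delta_jZ_\epsilon)\Gamma_\epsilon\|_\infty\lesssim2^{-2\alpha j},\qquad
\|\Delta_j(\nabla\Gamma_\epsilon,\Pi_\epsilon)-(\Delta_jX_\epsilon)\Gamma_\epsilon\|_\infty\lesssim2^{(1-2\alpha)j},\label{EqControl}\\
\|\Delta_{j'}Z_\epsilon\otimes\Delta_jX_\epsilon\|_{C^{-s}}\lesssim2^{-(s-\kappa/2)j}.\label{EqResonant}
\end{gather}
\end{prop}

These bounds pass to the limit. We fix $r$, a subsequence and a realisation, and write for the moment $c_\epsilon=c_\epsilon^r$. The constructions below apply both to $\epsilon>0$ and to the limit, with uniform bounds.

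\subsection{Controlled products}

We say that $f\in C^\alpha$ is \emph{controlled by $Z$}, and that $g\in C^{\alpha-1}$ is \emph{controlled by $X$}, with derivatives $f',g'\in C^\alpha$, if
\[
\|\Delta_jf-f'\Delta_jZ\|_\infty\lesssim2^{-2\alpha j},\qquad\|\Delta_jg-g'\Delta_jX\|_\infty\lesssim2^{(1-2\alpha)j}.
\]
Here $f'$ and $g'$ take values in linear forms. The next lemma is a version of the basic product estimate of \cite{GIP}.

\begin{lem}\label{LemProduct}
For such $f,g$, the limit $fg:=\lim_j(S_jf)g$ exists in $C^{\alpha-1}$, it is controlled by $X$ with derivative $fg'$, and
\begin{equation}\label{EqTail}
\|fg-(S_jf)g\|_{C^{\alpha-1}}\lesssim2^{-2j/5}.
\end{equation}
If $f_\epsilon\to f$ in $C^\alpha$ and $g_\epsilon\to g$ in $C^{\alpha-1}$, and they are uniformly controlled by $Z_\epsilon$ and $X_\epsilon$, then $f_\epsilon g_\epsilon\to fg$ in $C^{\alpha-1}$.
\end{lem}

\begin{proof}
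For $|j-j'|\le1$ we have $\Delta_{j'}f\,\Delta_jg=(f'\Delta_{j'}Z)(g'\Delta_jX)+O(2^{-(3\alpha-1)j})$. Multiplication by $C^\alpha$ functions preserves $C^{-s}$ for $0<s<\alpha$, so \eqref{EqResonant} gives
\[
\|\Delta_{j'}f\,\Delta_jg\|_{C^{-s}}\lesssim2^{-(s-\kappa/2)j},\qquad s\in\{2\kappa,\tfrac9{20}\}.
\]
The value $s=\frac9{20}$ bounds the resonant part of $\sum_{j'\ge j}(\Delta_{j'}f)g$. Its two paraproduct parts are $O(2^{-\alpha j})$ in $C^{\alpha-1}$, and \eqref{EqTail} follows. The value $s=2\kappa=1-2\alpha$ shows that $fg$ differs from the paraproduct $f\prec g$ by an element of $C^{2\alpha-1}$. Since $\Delta_j(f\prec g)=f\Delta_jg+O(2^{(1-2\alpha)j})$, the product is controlled with derivative $fg'$. The last assertion follows from \eqref{EqTail}, which is uniform in $\epsilon$.
\end{proof}

Let $\Gamma_i$ be the $i$th row of $\Gamma$. The lemma defines three tensors with entries in $C^{\alpha-1}$, each of which is the limit of its classical counterpart:
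\begin{gather*}
J_i:=\partial_i\Gamma^{\top}\Gamma-\Gamma^\top\partial_i\Gamma+\Gamma_i^\top\Pi-\Pi^\top\Gamma_i,\\
\mathsf T[v_1,v_2]:=(\Gamma_iv_1)\,\partial_i\Gamma\,v_2,\qquad T[v_1,v_2,v_3]:=\mathsf T[v_1,v_2]\cdot\Gamma v_3.
\end{gather*}

We shall need to freeze the coefficients of $T$. Let $B$ be a cube with side $\ell\le\frac12$ and centre $x_0$. Put $\Gamma_0=\Gamma(x_0)$ and $T_0[v_1,v_2,v_3]=\big((\Gamma_0v_1)\cdot\nabla Z\big)\Gamma_0v_2\cdot\Gamma_0v_3$. Then
\begin{equation}\label{EqFreeze}
|\langle T-T_0,f\rangle|\lesssim\ell^\alpha[f]\qquad\text{for $f\in W^{1,1}$ supported in }B.
\end{equation}
Indeed, since $T$ is controlled, $|\Delta_j(T-T_0)(x)|\lesssim2^{(1-\alpha)j}(2^{-j}+|x-x_0|)^\alpha$. The $j$th block therefore contributes at most
\[
C\,2^{(1-\alpha)j}(2^{-j}+\ell)^\alpha\min\big(\|f\|_1,2^{-j}\|f\|_{W^{1,1}}\big).
\]
One sums over $j$, using $\|f\|_1\lesssim\ell\|\nabla f\|_1$ for the terms with $2^{-j}\ge\ell$.

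\subsection{The Anderson--Stokes operator}

Define
\[
\cV:=\{u=\Gamma v:\ v\in H^1,\ \div u=0\},\qquad\|u\|_\cV:=\|v\|_{H^1},\qquad D_iu:=\Gamma\partial_iv.
\]
The letter $v$ always stands for $\Gamma^{-1}u$. Since $\div\Gamma=0$, we have $\div(\Gamma v)=\Gamma_i\partial_iv$. The following lemma provides test functions.

\begin{lem}\label{LemLift}
Let $\frac32\le p\le6$. There is a linear map $w\mapsto w^\flat$ on $W^{1,p}$ such that $\Gamma(w-w^\flat)$ is divergence-free and
\[
\|w^\flat\|_p\lesssim\|\mathbb Q(\Gamma w)\|_p,\qquad\|\nabla w^\flat\|_p\lesssim\|\div(\Gamma w)\|_p.
\]
For a divergence-free $\phi$, put $w=(S_j\Gamma)^{-1}\phi$ and $\cL_j\phi:=\Gamma(w-w^\flat)$. Then
\begin{equation}\label{EqLift}
\begin{split}
\|\cL_j\phi-\phi\|_p+\|w^\flat\|_p&\lesssim2^{-\alpha j}\|\phi\|_p,\\
\|\nabla w\|_p+2^{\alpha j}\|\nabla w^\flat\|_p&\lesssim\|\nabla\phi\|_p+2^{(1-\alpha)j}\|\phi\|_p.
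\end{split}
\end{equation}
\end{lem}

\begin{proof}
Solve $w^\flat+\mathbb Q((\Gamma-\Id)w^\flat)=\mathbb Q(\Gamma w)$ by a Neumann series. The map $w\mapsto\mathbb Q((\Gamma-\Id)w)$ has norm $O(\eta_0)$ on $L^p$. It also has norm $O(\eta_0)$ for the seminorm $\|\nabla\cdot\|_p$, because $\|\nabla\mathbb Qf\|_p\lesssim\|\div f\|_p$ and $\Gamma-\Id$ is divergence-free. For \eqref{EqLift}, note that $(S_j\Gamma)w=\phi$ is divergence-free. Hence $\mathbb Q(\Gamma w)=\mathbb Q((\Gamma-S_j\Gamma)w)$ and $\div(\Gamma w)=(\Gamma-S_j\Gamma)_i\partial_iw$.
\end{proof}

So $\cV$ is dense in $\cH$, and it is compactly embedded. Moreover every $u\in\cV$ has a \emph{recovery sequence}: the lemma, applied to $\Gamma_\epsilon$ and $w=v$, gives divergence-free fields $\Gamma_\epsilon v_\epsilon$ with $v_\epsilon\to v$ in $H^1$.

We now compute the form of $H_\epsilon$, dropping the index $\epsilon$. Let $u=\Gamma v$ and $\tilde u=\Gamma w$ be smooth and divergence-free. By \eqref{EqFrame},
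\[
(-\Delta-M+c)u=Rv-(\nabla\Pi)v-2\partial_i\Gamma\partial_iv-\Gamma\Delta v.
\]
Pair this with $\tilde u$, integrate by parts, and subtract $\int w\cdot\Pi^\top\Gamma_i\partial_iv=0$. This gives
\[
\langle Hu,\tilde u\rangle=\int Du:D\tilde u+w\cdot J_i\partial_iv+w\cdot\Gamma^\top Rv.
\]
The middle term seems too rough for $v,w\in H^1$. However, $M$ is symmetric, so \eqref{EqFrame} yields $\partial_iJ_i=\Gamma^\top R-R^\top\Gamma$, which is bounded. Hence $J_i=\partial_l\Sigma_{il}+\beta_i$, where $\Sigma_{il}:=\Delta^{-1}(\partial_lJ_i-\partial_iJ_l)=-\Sigma_{li}$ converges in $C^\alpha$ and $\beta_i$ converges in $L^\infty$. One more integration by parts leads to the first of the two definitions
\begin{align}
\cE(u,\tilde u)&:=\int Du:D\tilde u-\partial_lw\cdot\Sigma_{il}\partial_iv+w\cdot(\beta_i\partial_iv+\Gamma^\top Rv),\label{EqForm}\\
\cB(u_1,u_2,u_3)&:=\int u_1^iD_iu_2\cdot u_3+\langle T,v_1\otimes v_2\otimes v_3\rangle.\label{EqTri}
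\end{align}
For $\epsilon>0$ these are the classical forms $\langle H_\epsilon u,\tilde u\rangle$ and $\int(u_1\cdot\nabla)u_2\cdot u_3$, and they still make sense in the limit. They satisfy
\begin{align}
\Big|\cE(u,\tilde u)-\int Du:D\tilde u\Big|&\lesssim\|u\|_\cV\,\|\tilde u\|^\alpha\|\tilde u\|_\cV^{1-\alpha},\label{EqFormBound}\\
|\cB(u_1,u_2,u_3)|&\lesssim\|u_1\|_\cV\|u_2\|_\cV\|u_3\|_\cV\min_{n=1,3}\big(\|u_n\|/\|u_n\|_\cV\big)^\alpha.\label{EqTriBound}
\end{align}
For the first bound, split $\Sigma=S_j\Sigma+(\Sigma-S_j\Sigma)$, integrate back by parts in the smooth piece, and optimise in $j$. The second follows from the H\"older and Sobolev inequalities.

In \eqref{EqForm} one can pass to the limit $\epsilon\to0$ when $v_\epsilon$ converges weakly and $w_\epsilon$ strongly in $H^1$. In \eqref{EqTri} weak convergence of the three arguments is enough. Using recovery sequences, we find that $\cE$ is symmetric, that $\cB$ is antisymmetric in its last two arguments, and that
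\begin{equation}\label{EqClassical}
\int u^iD_iu\cdot\phi+\langle\mathsf T,v\otimes v\otimes\phi\rangle=-\int(u\cdot\nabla)\phi\cdot u\qquad(u\in\cV,\ \phi\in C^1).
\end{equation}
By \eqref{EqFormBound} there is $\lambda_0>0$ such that $\cE(u,u)+\lambda_0\|u\|^2$ is comparable to $\|u\|_\cV^2$, uniformly in $\epsilon$. Thus $\cE$ is a closed form. We let $H$ be the associated operator.

\begin{proof}[Proof of Theorem \ref{ThmLeray}]
\textbf{Step 1. The operator.} Let $f_\epsilon\rightharpoonup f$ in $\cH$ and $u_\epsilon=(H_\epsilon+\lambda_0)^{-1}f_\epsilon$. Then $\Gamma_\epsilon^{-1}u_\epsilon$ is bounded in $H^1$. Testing against recovery sequences shows that $u_\epsilon\to(H+\lambda_0)^{-1}f$ strongly in $\cH$. This is equivalent to norm convergence of these compact resolvents.

So far the constants depend on $r$. Fix $r_0$ with $\mathbf P(\Omega_{r_0})>\frac12$ and set $c_\epsilon:=c_\epsilon^{r_0}$. For small $r$ the event $\Omega_r\cap\Omega_{r_0}$ has positive probability. On this event the lowest eigenvalues of the two operators built with $c_\epsilon$ and $c_\epsilon^r$ both converge in probability. Their difference $c_\epsilon-c_\epsilon^r$ is deterministic, so it converges. Replacing $R_\epsilon$ by $R_\epsilon+(c_\epsilon-c^r_\epsilon)\Gamma_\epsilon$, we may use the constants $c_\epsilon$ on every $\Omega_r$, hence almost surely. As limits of classical objects, $H$ and $\cB$ do not depend on $r$.

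\textbf{Step 2. Existence.} Let $u_\epsilon$ be classical Leray solutions of \eqref{EqReg} started from $u_0$. Locally in time, $v_\epsilon$ is bounded in $L^\infty L^2\cap L^2H^1$, so $u_\epsilon$ is bounded in $L^2H^{1/4}$. If $\Phi_\epsilon$ is a recovery sequence, \eqref{EqTriBound} shows that the derivative of $\langle u_\epsilon,\Phi_\epsilon\rangle$ is bounded in $L^{2/(2-\alpha)}$. Along a subsequence, $u_\epsilon$ therefore converges weakly in $\cH$, locally uniformly in time, and strongly in $L^2L^2$, while $v_\epsilon$ converges weakly in $L^2H^1$. By interpolation $u_\epsilon$ converges in $L^2L^3$, and $\int[v_\epsilon\otimes v_\epsilon\otimes\Gamma_\epsilon^{-1}\Phi_\epsilon-v\otimes v\otimes\Gamma^{-1}\Phi]\,dt\to0$. This gives \eqref{EqWeak}. The forms are lower semicontinuous along $L^2$-convergent sequences, as one sees by expanding around a recovery sequence. Fatou's lemma then gives \eqref{EqEnergy}.

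\textbf{Step 3. Local uniqueness.} By \eqref{EqTriBound} and the spectral theorem,
\begin{equation}\label{EqDuhamel}
\|e^{-tH}\cB(u_1,u_2,\cdot)\|_\cV\lesssim t^{-1+\alpha/2}\|u_1\|_\cV\|u_2\|_\cV,\qquad t\le1.
\end{equation}
Duhamel's formula is thus a contraction on a ball of $C([0,T];\cV)$ for small $T$. Its fixed point $\tilde u$ has $\partial_t\tilde u\in C([0,T];\cV')$, so it satisfies the energy equality and can be used as a test function. For a Leray solution $u$ with the same data, the difference $z=u-\tilde u$ satisfies
\[
\tfrac12\|z(t)\|^2+\int_0^t\cE(z,z)\le-\int_0^t\cB(z,\tilde u,z)\lesssim\int_0^t\|z\|^\alpha\|z\|_\cV^{2-\alpha}.
\]
The inequalities of Young and Gronwall give $z=0$.
\end{proof}

\section{Large solutions at small scales}\label{SecLocal}

Throughout this section $a$ is a large dyadic number, which plays the role of the size of the velocity. Let $j_0$ and $j_\pm$ be the integer parts of $(1-\sigma)\log_2a$ and $(1\pm\delta)\log_2a$. Set
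\[
\ell:=2^{-j_0}\asymp a^{-1+\sigma},\qquad\chi:=S_{j_+}-S_{j_-},\qquad Y:=\chi Z.
\]
We cut $\T^3$ into cubes $B$ of side $\ell$. For each of them we fix a cut-off $\zeta\in C_c^\infty(B;[0,1])$ that equals $1$ outside a subset of relative volume $O(a^{-\sigma/4})$ and satisfies $|\nabla^n\zeta|\lesssim a^{n(1-3\sigma/4)}$.

\subsection{Oseen profiles}

Let $b\in\mathbb Z^3$ with $|b|\le a^{1+5\delta}$. A \emph{profile} is one of the four divergence-free Gaussian fields
\[
\omega=-\mu_bYb\quad\text{(the main profile)},\qquad\omega=aYe_n\quad(n=1,2,3).
\]
To a profile we attach the field $\psi_0:=(1-\overline{\mu_b})\,\omega$, which solves $\Delta\psi_0+b\cdot\nabla\psi_0=\Delta\omega$, and its vector potential $\Lambda:=(-\Delta)^{-1}\curl\psi_0$. The field $N_i:=\partial_i\psi_0+b^i\psi_0-\partial_i\omega$ satisfies $\partial_iN_i=0$. Therefore
\begin{equation}\label{EqTheta}
\partial_i\psi_0+b^i\psi_0=\partial_i\omega+\partial_l\Theta_{il},\qquad\Theta_{il}:=\Delta^{-1}(\partial_lN_i-\partial_iN_l)=-\Theta_{li}.
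\end{equation}
Finally put
\[
\mathsf m(\omega):=-\E\big[(b\cdot\nabla Z)b\cdot\psi_0\big],\qquad\mathsf e(b):=|b|a^{1-\delta}+|b|^3a^{-1-\delta}.
\]

\begin{lem}\label{LemProfile}
Almost surely, uniformly in $a$, $b$, $B$ and the profile, and for $n=0,1,2$,
\begin{gather}
\|\nabla^n\omega\|_\infty+\|\nabla^n\psi_0\|_\infty+\|\nabla^n\Theta\|_\infty+a\|\nabla^n\Lambda\|_\infty\lessapprox a^{n+1/2},\label{EqSup}\\
\Big||B|^{-1}\big\langle(b\cdot\nabla Z)b,\zeta\psi_0\big\rangle+\mathsf m(\omega)\fint_B\zeta\Big|+\Big|\fint_B|\nabla\omega|^2-\E|\nabla\omega|^2\Big|\lesssim a^{3-\sigma}.\label{EqLLN}
\end{gather}
For the main profile, both $\mathsf m(\omega)$ and $\E|\nabla\omega|^2$ equal $b\cdot F(b)+O(|b|\mathsf e(b))$. For $\omega=aYe_n$ we have $\mathsf m(\omega)=-aF^n(b)+O(a\,\mathsf e(b))$.
\end{lem}

\begin{proof}
We have $|\mu_b|\le1$ and $|1-\mu_b|\le1$, and all the fields in \eqref{EqSup} have frequencies $a^{1-\delta}\lesssim|k|\lesssim a^{1+\delta}$. Their pointwise standard deviations obey \eqref{EqSup}, and Bernstein's inequality turns this into a bound on high moments of the supremum.

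For jointly stationary Gaussian fields $X_1,X_2$ with spectral densities $s_1,s_2$, Wick's formula gives
\[
\operatorname{Var}\int\zeta X_1X_2\le2\|\zeta\|_2^2\,\|s_1*s_2\|_\infty,
\]
and the same holds with $\mathbf 1_B$ in place of $\zeta$. The densities of $(b\cdot\nabla Z)b$, $\psi_0$ and $\nabla\omega$ are $\lessapprox a^4|k|^{-2}$, $a^{-2}\mathbf 1_{|k|\lesssim a^{1+\delta}}$ and $\mathbf 1_{|k|\lesssim a^{1+\delta}}$ respectively. In both cases of \eqref{EqLLN} we get $\|s_1*s_2\|_\infty\lessapprox a^3$, hence a standard deviation $\lessapprox(a/\ell)^{3/2}\asymp a^{3-3\sigma/2}$. There are polynomially many pairs $(b,B)$ for each $a$. Hypercontractivity and the Borel--Cantelli lemma prove \eqref{EqSup} and \eqref{EqLLN}.

Write a profile as $\omega=\lambda Ye$, with $\lambda=-\mu_b$ or $\lambda=1$. Since $\mathrm i(b\cdot k)(1-\mu_b)=|k|^2\mu_b$,
\[
\mathsf m(\omega)=-\sum_k\chi\,\mu_b\bar\lambda\,|k|^{-2}\mathsf s(k;b,e),\qquad\E|\nabla\omega|^2=\sum_k\chi^2|\lambda|^2|k|^{-2}\mathsf s(k;e,e).
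\]
When $\lambda=1$, the symmetry $k\to-k$ lets us replace $\mu_b$ by $\operatorname{Re}\mu_b=|\mu_b|^2$. Up to sign, the three sums of interest are then Riemann sums for \eqref{EqFInt}, with a factor $\chi$ or $\chi^2$. The summand has gradient $\lessapprox|b||e|a^{-3}$, so the discretisation error is $\lessapprox|b||e|$. Removing the cut-off costs $O(|b||e|a^{1-\delta})$ at low frequencies. It costs $O(|b|^3|e|a^{-1-\delta})$ at high frequencies, where $|\mu_b|\le|b|/|k|$.
\end{proof}

From now on the noise is fixed and all arguments are deterministic.

\subsection{Good cubes}

Let $u$ be a weak solution on an interval $I$ with $|I|\ge\ell^2$, and set
\[
W:=\int_I\!\int_{\T^3}|Du|^2+|u|^2+|u|^3.
\]
This is finite because $u\in L^\infty L^2\cap L^2L^6$. Cut $I$ into equal intervals with length in $[\ell^2,2\ell^2]$. Their products with the cubes $B$ are the space-time cubes $Q$. Let $\bar u$ be the function equal on each $Q$ to the mean of $u$ over $Q$, and let $b_Q\in\mathbb Z^3$ be a lattice point nearest to that mean.

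\begin{defn}
The cube $Q$ is \textbf{good} if
\[
\fint_Q|Du|^2+|u|^3\le a^{3+10\delta}\qquad\text{and}\qquad\fint_Q|u-\bar u|\le a^{3/5}.
\]
\end{defn}

The pressure may accelerate the fluid in a cube from far away. The second condition therefore requires a global argument.

\begin{lem}\label{LemGood}
The union of the bad cubes and of the set $\{|u-\bar u|>a^{3/5}\}$ has volume $O(Wa^{-3-10\delta})$.
\end{lem}

\begin{proof}
Markov's inequality deals with the first condition. For the rest, equip $I\times\T^3$ with the measure $\mathfrak m=a^3W^{-1}dt\,dx$, and write $|\cdot|_p$ for its $L^p$ norms. Then $|v|_2+|\nabla v|_2\lesssim a^{3/2}$ and $|v|_3\lesssim a$. Define
\[
|f|_*:=\sup\Big\{\int f\cdot\phi\,d\mathfrak m:\ |\phi|_1\le1,\ |\phi|_\infty\le1\Big\}.
\]
This norm is bounded by every $|f|_p$, and it decreases under averaging in time or in space. Moreover $\mathfrak m\{|f|>\lambda\}\le|f|_*/\lambda$ when $\lambda>|f|_*$. It is thus enough to show that
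\begin{equation}\label{EqOsc}
|u-\bar u|_*\lessapprox a^{1/2+2\sigma},
\end{equation}
and to apply the last inequality to $|u-\bar u|$ and to its averages over cubes.

Since $u=\Gamma v$ with $\Gamma\in C^\alpha$, Poincar\'e's inequality shows that $u$ differs from its averages over the cubes $B$, and from $S_{j_0}u$, by at most
\[
C\big(\ell|\nabla v|_2+\ell^\alpha|v|_3\big)\lessapprox a^{1/2+\sigma}
\]
in the norm $|\cdot|_*$.

To control the oscillation in time, define $g(t)$ by $\langle g(t),\phi\rangle=\langle u(t),\cL_{j_0}\mathbb PS_{j_0}\phi\rangle$ for all $\phi\in L^2$. By \eqref{EqLift} and duality, $|g-S_{j_0}u|_3\lesssim\ell^\alpha a$, so $|g-u|_*\lessapprox a^{1/2+\sigma}$. Now let $\phi(t,x)$ satisfy $|\phi|_1,|\phi|_\infty\le1$, and write $\cL_{j_0}\mathbb PS_{j_0}\phi=\Gamma w$. For $\frac32\le p\le6$ we have $|w|_p\lesssim1$ and $|\nabla w|_p\lesssim a$. We use \eqref{EqWeak} and the inequality $[f]\le a^{1-\alpha}\|f\|_1+a^{-\alpha}\|f\|_{W^{1,1}}$ to get
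\[
\Big|\int\partial_tg\cdot\phi\,d\mathfrak m\Big|\lesssim a\big(|v|_2+|\nabla v|_2\big)+|v|_3|\nabla v|_2+a^{1-\alpha}|v|_3^2\lessapprox a^{5/2}.
\]
Hence $g$ differs from its time averages by $\lessapprox\ell^2a^{5/2}\asymp a^{1/2+2\sigma}$ in the norm $|\cdot|_*$. This proves \eqref{EqOsc}.
\end{proof}

\subsection{The local law}

The next proposition says that, on a good cube, the correlation of an arbitrary weak solution with the noise is the one predicted in Section \ref{SecNutshell}.

\begin{prop}\label{PropLocal}
Let $Q$ be a good cube and $b=b_Q$. For every profile $\omega$ attached to $b$,
\begin{equation}\label{EqLocal}
\fint_QDu:\nabla\omega=\mathsf m(\omega)+O(a^{3-\sigma/10}).
\end{equation}
Consequently,
\begin{align}
\fint_Q|Du|^2\,\mathbf 1_{|u-b|\le a^{4/5}}&\ge b\cdot F(b)-C\big(|b|\mathsf e(b)+a^{3-\sigma/10}\big),\label{EqLocalDiss}\\
\fint_QD_iu\cdot(\partial_iY)e_n&=-F^n(b)+O\big(\mathsf e(b)+a^{2-\sigma/10}\big).\label{EqLocalForce}
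\end{align}
\end{prop}

\begin{proof}
Write $Q=I_Q\times B$, let $x_0$ be the centre of $B$, and put $\Gamma_0=\Gamma(x_0)$ and $v_0=\Gamma_0^{-1}b$. In this proof all $L^p$ norms are taken with respect to the normalised measure on $Q$, and $\simeq$ denotes equality up to $O(a^{3-\sigma/2})$. Since $Q$ is good, $|b|\le a^{1+5\delta}$. Interpolating between $L^1$ and $L^3$, we also have
\begin{equation}\label{EqOnQ}
\|\nabla v\|_2\lessapprox a^{3/2},\qquad\|v\|_3\lessapprox a,\qquad\|u-b\|_2+\|v-v_0\|_2\lessapprox a^{9/10}.
\end{equation}

\textbf{Step 1. The test function.} Set $\psi:=\curl(\zeta\Lambda)=\zeta\psi_0+\nabla\zeta\times\Lambda$. By \eqref{EqSup},
\begin{equation}\label{EqPsi}
a\|\psi-\zeta\psi_0\|_\infty+\|\nabla\psi-\zeta\nabla\psi_0\|_\infty+\|\nabla(\psi-\zeta\psi_0)\|_\infty\lessapprox a^{3/2-3\sigma/4}.
\end{equation}
Let $w_0:=\Gamma_0^{-1}\psi$. The function $\div(\Gamma w_0)=(\Gamma-\Gamma_0)_i\partial_iw_0$ has mean zero and is $\lessapprox\ell^\alpha a^{3/2}$. The divergence has a right inverse from mean-zero functions in $L^6(B)$ to $W^{1,6}_0(B)$, with a scale-invariant bound on the gradient \cite[Section III.3]{Ga}. Since $\eta_0$ is small, so does the operator $w\mapsto\div(\Gamma w)$. We obtain $w_1\in W_0^{1,6}(B)$ with $\div(\Gamma w_1)=\div(\Gamma w_0)$ and, by Morrey's inequality,
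\[
\|\nabla w_1\|_6\lessapprox a^{1+\sigma/2},\qquad\|w_1\|_\infty\lessapprox a^{3\sigma/2}.
\]
Put $w=w_0-w_1$. Then $\Psi:=\Gamma w$ belongs to $\cV$, is supported in $B$, and satisfies
\[
\|\Psi-\psi\|_\infty\lessapprox a^{3\sigma/2},\qquad\|D\Psi-\nabla\psi\|_6\lessapprox a^{1+\sigma/2}.
\]
Choose $\theta\in C_c^\infty(I_Q;[0,1])$, equal to $1$ outside a subset of relative length $O(a^{-\sigma/4})$, with $|\theta'|\lesssim a^{\sigma/4}\ell^{-2}$. We test \eqref{EqWeak} with $\theta\Psi$ and divide by $|Q|$.

\textbf{Step 2. The time derivative.} A divergence-free field supported in $B$ has integral zero. We may therefore subtract from $u(t)$ its mean over $B$, and Poincar\'e's inequality gives
\[
\Big|\fint_Q\theta'\,u\cdot\Psi\Big|\lessapprox a^{\sigma/4}\ell^{-2}\,a^{1/2}\big(\ell a^{3/2}+\ell^\alpha a\big)\lessapprox a^{3-3\sigma/4}.
\]
This is the reason for taking $\ell$ much larger than $1/a$.

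\textbf{Step 3. The form $\cE$.} As $\Sigma_{il}$ is antisymmetric in $(i,l)$, we may replace it by $\Sigma_{il}-\Sigma_{il}(x_0)$ in \eqref{EqForm}. The lower order terms are then $\lessapprox\ell^\alpha a^3+a^2$. So the contribution of $\cE$ is $\simeq\fint_Q\theta\,Du:\nabla\psi$.

\textbf{Step 4. The form $\cB$.} By \eqref{EqOnQ}, the first term of \eqref{EqTri} contributes $\simeq\fint_Q\theta\,b^iD_iu\cdot\psi$. For the second, consider
\[
f:=v\otimes v\otimes w-v_0\otimes v_0\otimes w_0=(v\otimes v-v_0\otimes v_0)\otimes w_0-v\otimes v\otimes w_1.
\]
From \eqref{EqOnQ} we get $\|f\|_1\lessapprox a^{12/5}$ and $\|\nabla f\|_1\lessapprox a^{17/5}$. So $f$ contributes $\lessapprox a^{29/10}$. By \eqref{EqFreeze} we may next replace $T$ by $T_0$, at a cost $\lessapprox\ell^\alpha a^3$, and
\[
\langle T_0,v_0\otimes v_0\otimes w_0\rangle=\langle(b\cdot\nabla Z)b,\psi\rangle.
\]
Since $\nabla Z\in C^{\alpha-1}$, the bound \eqref{EqPsi} lets us replace $\psi$ by $\zeta\psi_0$ here, at a cost $\lessapprox a^{3-3\sigma/4}$. We then apply \eqref{EqLLN}. Steps 2 to 4 give
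\[
\fint_Q\theta\,D_iu\cdot(\partial_i\psi+b^i\psi)\simeq\mathsf m(\omega)\fint_Q\theta\zeta.
\]

\textbf{Step 5. Conclusion.} By \eqref{EqPsi} and \eqref{EqTheta}, the left hand side is $\simeq\fint_Q\theta\zeta\,D_iu\cdot(\partial_i\omega+\partial_l\Theta_{il})$. In the term with $\Theta$, replace $D_iu$ by $\Gamma_0\partial_iv$, at a cost $\lessapprox\ell^\alpha a^3$, and integrate by parts. By antisymmetry only the term with $\partial_l\zeta$ remains, and it is $\lessapprox a^{3-3\sigma/4}$. Finally, by the Cauchy--Schwarz inequality, removing the cut-offs $\theta\zeta$ costs $\lessapprox a^{3-\sigma/8}$. This proves \eqref{EqLocal}, and \eqref{EqLocalForce} follows from Lemma \ref{LemProfile}.

Let $Q'=Q\cap\{|u-b|\le a^{4/5}\}$. Then $|Q\setminus Q'|\lesssim a^{-1/5}|Q|$, so \eqref{EqLocal} still holds with $\mathbf 1_{Q'}Du$ in place of $Du$. Take the main profile, average the inequality
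\[
\mathbf 1_{Q'}|Du|^2\ge2\cdot\mathbf 1_{Q'}Du:\nabla\omega-|\nabla\omega|^2
\]
over $Q$, and use Lemma \ref{LemProfile} to obtain \eqref{EqLocalDiss}.
\end{proof}

\section{Coming down from infinity and the inviscid limit}\label{SecGlobal}

\subsection{The dissipation law}

We sum the local law over all sizes of the velocity.

\begin{proof}[Proof of Theorem \ref{ThmMain}(a)]
Let $\vartheta\ge0$ be Lipschitz and supported in $[\frac12,2]$, with $\sum_{a\in2^{\mathbb Z}}\vartheta(r/a)=1$ for $r>0$. Put $\vartheta_a(z)=\vartheta(|z|/a)$. Let $a_0$ be the smallest dyadic number larger than $|I|^{-2/3}$. If $|I|$ is small, Section \ref{SecLocal} applies to every $a\ge a_0$.

Consider a good cube with $a/4\le|b_Q|\le4a$, and write $b=b_Q$. On $\{|u-b|\le a^{4/5}\}$ we have $\vartheta_a(u)\ge\vartheta_a(b)-Ca^{-1/5}$. The function $z\mapsto\vartheta_a(z)\,z\cdot F(z)$ is $Ca^2$-Lipschitz. So \eqref{EqLocalDiss} gives
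\[
\fint_Q\vartheta_a(u)|Du|^2\ge\vartheta_a(b)\,b\cdot F(b)-Ca^{3-\delta}\ge\fint_Q\vartheta_a(u)\,u\cdot F(u)-C'a^{3-\delta}.
\]
By Jensen's inequality, these cubes have total volume $O(Wa^{-3})$. Any other point at which $\vartheta_a(u)\ne0$ belongs to the exceptional set of Lemma \ref{LemGood}. Hence
\[
\int_I\!\int\vartheta_a(u)|Du|^2\ge\int_I\!\int\vartheta_a(u)\,u\cdot F(u)-Ca^{-\delta}W.
\]
Summing over $a\ge a_0$, we get
\[
\int_I\!\int|Du|^2\ge\int_I\!\int u\cdot F(u)-Ca_0^{-\delta}W-Ca_0\int_I\|u\|^2.
\]
Since $|u|^3\le16\pi\,u\cdot F(u)$, the term with $W$ is absorbed by the others when $|I|$ is small. It remains to note that $\cE(u,u)\ge(1-\eta)\|Du\|^2-C_\eta\|u\|^2$, by \eqref{EqFormBound}.
\end{proof}

\subsection{The universal bound}

\begin{proof}[Proof of Theorem \ref{ThmMain}(b)]
Put $y(t)=\|u(t)\|$ and $\gamma=1/16\pi$, so that $\int u\cdot F(u)\ge\gamma y^3$. Call $s$ \emph{admissible} if \eqref{EqEnergy} holds from time $s$. For such $s$, Gronwall's lemma gives $y(t)\le e^{\lambda_0(t-s)}y(s)$ for $t\ge s$. Fix a small $\eta$. Below, $C$ is a numerical constant and $A_0$ is large, depending on $\eta$ and on the noise.

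Let $s$ be admissible with $A:=y(s)\ge A_0$. Choose $\tau\in[\frac\eta{2A},\frac\eta A]$ such that $s+\tau$ is admissible. Then $y\le(1+\eta)A$ on $[s,s+\tau]$. We claim that
\begin{equation}\label{EqStep}
\frac1{y(s+\tau)}\ge\frac1{y(s)}+(1-C\eta)\gamma\tau.
\end{equation}
This is clear if $y(s+\tau)\le(1-\eta)A$. Otherwise $y\ge(1-2\eta)A$ at every admissible time of the interval, and \eqref{EqEnergy} and \eqref{EqLaw} give
\[
y(s+\tau)^2\le A^2-2(1-C\eta)\gamma\tau A^3+CC_\eta\tau^{1/3}A^2.
\]
The last term is at most $\eta\gamma\tau A^3$ if $A_0$ is large, and \eqref{EqStep} follows.

Starting from $s_0=0$, build admissible times $s_n$ as follows. If $y(s_n)\ge A_0$, take the above step. If not, take a step of length in $[\frac\eta{2A_0},\frac\eta{A_0}]$, during which $y\le2A_0$. The sequence $y(s_n)$ is bounded, so $s_n\to\infty$, and once $y(s_n)\le2A_0$ this remains true.

Let $t\in[s_n,s_{n+1}]$. If $y(s_n)\le2A_0$, then $y(t)\le4A_0$. Otherwise all the steps so far were of the first kind. Adding the inequalities \eqref{EqStep} and using $t-s_n\le\eta/y(s_n)$, we find
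\[
\frac1{y(0)}+(1-C\eta)\gamma t\le\frac{1+\eta}{y(s_n)}\le\frac{(1+\eta)^2}{y(t)}.
\]
This is \eqref{EqCDI}, after a change of $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorReg}]
Let $\lambda_1>0$ be the lowest eigenvalue of $H$. By \eqref{EqCDI} and \eqref{EqEnergy}, we have $\int_t^{t+1}\|u\|_\cV^2\le Ce^{-2\lambda_1t}$ for $t\ge2$, with $C$ independent of the solution. So, before a time $T_*$ that does not depend on the solution, there is an admissible time at which $\|u\|_\cV$ is as small as we wish. The bound \eqref{EqDuhamel} now holds for all $t$, with an extra factor $e^{-\lambda_1t/2}$. Small data in $\cV$ therefore have global solutions in $C(\R_+;\cV)$, and Theorem \ref{ThmLeray}(b) concludes the proof.
\end{proof}

\subsection{The inviscid limit}

We first identify the force in the momentum balance.

\begin{prop}\label{PropMomentum}
Let $u^\nu$ be Leray solutions of \eqref{EqNu} with bounded initial energy, and let $\varphi\in C^1([0,T]\times\T^3)$ be divergence-free. Uniformly in $t\le T$, as $\nu\to0$,
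\[
\langle u^\nu,\varphi\rangle\Big|_0^t=\int_0^t\!\!\int u^\nu\cdot\partial_t\varphi+(u^\nu\cdot\nabla)\varphi\cdot u^\nu-F(u^\nu)\cdot\varphi\ +\ o(1).
\]
\end{prop}

\begin{proof}
We go back to the solution $u$ with unit viscosity, on $I=[0,\nu T]$, and put $\phi(t)=\varphi(t/\nu)$. Let $a$ be dyadic with $a\asymp1/\nu$. We must prove the same identity for $u$ and $\phi$, with an error $o(a)$. By \eqref{EqEnergy} and \eqref{EqLaw}, we have $\|u\|\lesssim a$ and $W\lesssim a^2$. Hence
\begin{equation}\label{EqBudget}
\int_I\|u\|_\cV\lesssim a^{1/2},\qquad\int_I\|u\|_3^2\lesssim a,\qquad\int_I\|u\|_3\|u\|_\cV\lesssim a^{3/2}.
\end{equation}
We test the equation with $\Phi=\cL_{j_+}\phi=\Gamma(w-w^\flat)$. For $p\le6$, the bounds \eqref{EqLift} give
\[
\|\Phi-\phi\|_p\lesssim a^{-1/2-\delta/3},\qquad\|w^\flat\|_p\lessapprox a^{-1/2},\qquad\|\nabla w\|_p\lessapprox a^{1/2},\qquad\|\nabla w^\flat\|_p\lessapprox1.
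\]
Likewise $\|\partial_t(\Phi-\phi)\|\lesssim a^{1/2}$. So $\Phi$ may be replaced by $\phi$ in the boundary terms and in the time derivative.

\textbf{Step 1. The form $\cB$.} Subtract \eqref{EqClassical} from \eqref{EqTri} and use $\phi=(S_{j_+}\Gamma)w$. By \eqref{EqTail},
\[
\Big|\cB(u,u,\Phi)+\int(u\cdot\nabla)\phi\cdot u\Big|\lesssim\|u\|_3\|u\|_\cV\|\Phi-\phi\|_6+a^{-2/5}[v\otimes v\otimes w]+[v\otimes v\otimes w^\flat].
\]
By \eqref{EqBudget}, the time integral of the first term is $O(a^{1-\delta/3})$. Those of the other two are $\lessapprox a^{-2/5+5/4}$ and $\lessapprox a^{3/4}$. All three are $o(a)$.

\textbf{Step 2. The form $\cE$.} By \eqref{EqFormBound}, replacing $\cE(u,\Phi)$ by $\int Du:D\Phi$ costs $\lessapprox a^{3/4}$ after integration in time. Summing \eqref{EqControl} over $j<j_+$ gives $\partial_iS_{j_+}\Gamma=(\partial_iS_{j_+}Z)\Gamma+O(2^{(1-2\alpha)j_+})$. Differentiating $w=(S_{j_+}\Gamma)^{-1}\phi$, we deduce that
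\[
\|D_i\Phi+(\partial_iS_{j_+}Z)\phi\|\lessapprox1.
\]
The low frequencies are negligible, since $\|\nabla S_{j_-}Z\|_\infty\lesssim a^{1/2-\delta/3}$. Thus
\[
\int_0^{\nu t}\cE(u,\Phi)=-\int_0^{\nu t}\!\!\int D_iu\cdot(\partial_iY)\phi+o(a).
\]

\textbf{Step 3. The drag.} By Lemma \ref{LemGood}, the bad cubes, together with the cubes cut by the time $\nu t$, have volume $O(a^{-1-10\delta})$. Since $\|\nabla Y\|_\infty\lesssim a^{1/2+\delta}$, their contribution to the last integral is $O(a^{1-4\delta})$. By H\"older's inequality, their contribution to $\int\!\!\int|F(u)|$ is $O(a^{1-3\delta})$.

On a good cube $\phi$ oscillates by $O(a^{-1/2})$, and $\fint_Q|F(u)-F(b_Q)|\lessapprox a^{19/10}$ by \eqref{EqOnQ}. So \eqref{EqLocalForce} gives
\[
-\fint_QD_iu\cdot(\partial_iY)\phi=\fint_QF(u)\cdot\phi+O\big(\mathsf e(b_Q)+a^{2-\sigma/10}\big).
\]
We have $\sum_Q|Q|\lesssim a^{-1}$, $\sum_Q|Q||b_Q|\lesssim1$ and $\sum_Q|Q||b_Q|^3\lesssim a^2$. The errors therefore add up to $O(a^{1-\delta})$.
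\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLimit}]
After scaling, \eqref{EqLaw} and \eqref{EqEnergy} give, uniformly in $t\le T$,
\begin{equation}\label{EqSandwich}
\int_0^t\!\!\int u^\nu\cdot F(u^\nu)-o(1)\le\nu\int_0^t\cE(u^\nu,u^\nu)\le\tfrac12\|u^\nu(0)\|^2-\tfrac12\|u^\nu(t)\|^2.
\end{equation}
Combine this with the energy identity of \eqref{EqEF} and with Proposition \ref{PropMomentum} for $\varphi=U$. With $z=u^\nu-U$, we obtain
\[
\tfrac12\|z(t)\|^2\le o(1)-\int_0^t\!\!\int(z\cdot\nabla)U\cdot z+z\cdot\big(F(U+z)-F(U)\big).
\]
The function $F$ is locally Lipschitz, has quadratic growth, and satisfies $b\cdot F(b)\ge|b|^3/16\pi$. As $U$ is bounded, it follows that $z\cdot(F(U+z)-F(U))\ge-C|z|^2$. Gronwall's lemma gives $\sup_t\|z(t)\|\to0$. The convergence of the dissipation then follows from \eqref{EqSandwich}, Fatou's lemma and the energy identity of \eqref{EqEF}.
\end{proof}

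\begin{proof}[Proof of \eqref{EqSharp}]
The upper bound is contained in \eqref{EqCDI}. For $\lambda>0$, the field $U(t)=(\lambda^{-1}+t/16\pi)^{-1}e_1$ solves \eqref{EqEF}. Let $u$ be a Leray solution started from $\lambda e_1/\nu$. By Theorem \ref{ThmLimit},
\[
\nu\|u(\nu)\|=\|u^\nu(1)\|\longrightarrow\big(\lambda^{-1}+1/16\pi\big)^{-1}\qquad\text{as }\nu\to0.
\]
It remains to let $\lambda\to\infty$.
\end{proof}

\section{The renormalisation step}\label{SecRenorm}

We prove here Proposition \ref{PropFrame}. The frame solves a matrix version of the elliptic problem studied by Labb\'e \cite{Lab}. He obtains a contraction from a large mass, and we obtain it by scaling. We use three results from the theory of regularity structures \cite{H,BHZ}, in dimension $3$ with the Euclidean scaling.
\begin{enumerate}[\bf(R1)]
\item \cite{CH,HS} Consider a subcritical structure built on white noises and compactly supported kernels, in which every tree with at least two noises has degree larger than $-\frac32$. The BPHZ lifts of the mollified noises converge, on compact sets and in every $L^p(\Omega)$, to a stationary model.
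\item \cite[Theorems 3.10, 4.7 and 5.12]{H} Multiplication by a noise symbol of degree $\alpha-2$ maps $\mathcal D^\gamma$ to $\mathcal D^{\gamma+\alpha-2}$. For non-integer $\gamma'>0$, convolution with a $2$-regularising kernel lifts to a map $\mathcal K:\mathcal D^{\gamma'}\to\mathcal D^{\gamma'+2}$. The reconstruction of $f\in\mathcal D^{\gamma'}$ differs from its local expansion at $x$ by $O(\lambda^{\gamma'})$ on test functions of scale $\lambda$ centred at $x$. These operations have norms polynomial in the norm of the model, and depend continuously on the model.
\item \cite{BCCH} For the BPHZ lift of a smooth noise, the reconstruction of the right hand side of a lifted equation is the classical right hand side plus one counterterm for each tree of negative degree. This counterterm is the BPHZ constant of the tree times its coefficient in the expansion. The identity is algebraic, and does not depend on the kernel being a heat kernel.
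\end{enumerate}

\begin{proof}[Proof of Proposition \ref{PropFrame}]
\textbf{Step 1. The kernel.} Let $\mathsf k$ be a radial function on $\R^3$, supported in the unit ball, smooth away from $0$, equal to $-|x|/8\pi$ near $0$, and with integral zero. Then $\Delta^2\mathsf k=\delta_0-\varrho$, where $\varrho\in C_c^\infty$ has integral $1$. The matrix kernel
\[
K:=(\nabla\otimes\nabla-\Id\,\Delta)\mathsf k
\]
is even and $2$-regularising, has divergence-free columns, and annihilates polynomials of degree at most $3$. With $K_r=r^{-1}K(\cdot/r)$ and $\varrho_r=r^{-3}\varrho(\cdot/r)$, we have $K_r*f=G(f-\varrho_r*f)$ on $\T^3$. We shall solve
\begin{equation}\label{EqFixed}
\Gamma_\epsilon=\Id+K_r*\cN_\epsilon,\qquad\cN_\epsilon=(M_\epsilon-c_\epsilon^r)\Gamma_\epsilon.
\end{equation}
The equations in \eqref{EqFrame} then hold with $R_\epsilon=-\varrho_r*\cN_\epsilon$ and $\Pi_\epsilon=\Delta^{-1}\div(\cN_\epsilon+R_\epsilon)$.

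\textbf{Step 2. The fixed point.} In the variable $x/r$ the kernel becomes $K$. The noise becomes $r^{1/2}$ times a white noise of period $1/r$, mollified at scale $\epsilon/r$. Take the structure generated by the entries of $K$ and by noises $\Xi^m$ of degree $\alpha-2$. Trees with at least two noises have degree at least $2\alpha-2>-\frac32$, so (R1) applies. Let $\mathsf Z^r$ be the limit model.

On a unit ball, the model depends only on the noise in a ball of fixed radius. Its local law is thus independent of $r$ when $r$ is small. Covering a period cell by $O(r^{-3})$ balls, we get $\E\|\mathsf Z^r\|^p\lesssim_pr^{-3}$ for all $p$. For any $\theta>0$, the event $\Omega_r:=\{\|\mathsf Z^r\|<r^{-\theta}\}$ therefore has probability tending to $1$. Consider, among periodic elements of $\mathcal D^{8/5}$, the linear equation
\[
\boldsymbol\Gamma=\Id\,\mathbf 1+r^{1/2}\,\mathcal K\Big(\sum_m\Xi^mA_m\boldsymbol\Gamma\Big).
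\]
As $\frac85+\alpha-2>0$, (R2) shows that the operator on the right has norm at most $Cr^{1/2}(1+\|\mathsf Z^r\|)^C$. For small $\theta$ and $r$, this is as small as we wish on $\Omega_r$. Pass to a subsequence along which the models converge almost surely, for every dyadic $r$. For small $\epsilon$ we get solutions that converge as modelled distributions, and whose reconstructions satisfy $\|\Gamma_\epsilon-\Id\|_\infty\le\eta_0$. The reconstructed product $\cN_\epsilon$ converges in $C^{\alpha-2}$. This gives the convergence of $(\Gamma_\epsilon,\Pi_\epsilon,R_\epsilon)$.

\textbf{Step 3. The counterterm.} The equation is linear, so only chains $\Xi\,\mathcal I(\Xi\,\mathcal I(\cdots))$ appear in (R3). A chain with $n$ noises and monomials of total degree $d$ has degree $n\alpha-2+d$. This is negative only if $d=0$ and $n\le4$, or $d=1$ and $n\le2$. The BPHZ constant vanishes when $n$ is odd. It also vanishes when $d=1$, because $K$ and the mollifier are even. The chains with $n=2$ and $n=4$ contribute a deterministic matrix times $\Gamma_\epsilon$.

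The kernel, the mollifier and the law of $M$ are covariant under signed permutation matrices. The deterministic matrix therefore commutes with all of them, so it is a scalar. In the original variables we call this scalar $c^r_\epsilon$. This proves \eqref{EqFixed}, and $\Gamma_\epsilon$ is smooth by iterating that equation.

\textbf{Step 4. Proof of \eqref{EqControl}.} The expansion of the product at $x$ consists of $M_\epsilon(\cdot)\Gamma_\epsilon(x)$ and of terms of degree at least $2\alpha-2$. By (R2), for test functions $\varphi_x^\lambda$ of scale $\lambda$ centred at $x$,
\[
|\langle\cN_\epsilon-M_\epsilon\Gamma_\epsilon(x),\varphi_x^\lambda\rangle|\lesssim\lambda^{2\alpha-2}.
\]
A partition of unity extends this bound to Schwartz functions. Apply it to the kernels of $\Delta_jG$, $\Delta_j\nabla G$ and $\Delta_j\Delta^{-1}\div$. As $R_\epsilon$ is bounded in every $C^s$, this gives \eqref{EqControl}.

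\textbf{Step 5. Proof of \eqref{EqResonant}.} The symbol of $Z$ is even and that of $X$ is odd, so $\Delta_{j'}Z_\epsilon\otimes\Delta_jX_\epsilon$ is centred. Its $n$th Littlewood--Paley block vanishes unless $n\le j+C$. By Wick's formula, this block has pointwise variance
\[
\lesssim2^{3n}\,2^{3j}\,2^{-4j}\,2^{-2j}=2^{3(n-j)}.
\]
By hypercontractivity and Bernstein's inequality, the random variables
\[
2^{-\kappa j/2}\,2^{3(j-n)/2}\,\|\Delta_n(\Delta_{j'}Z_\epsilon\otimes\Delta_jX_\epsilon)\|_\infty
\]
have $L^p(\Omega)$ norms $O(2^{-\kappa j/4})$ for large $p$, uniformly in $\epsilon$. Each of them converges as $\epsilon\to0$. Their supremum over $j,j',n$ therefore converges in $L^p(\Omega)$, so it is almost surely bounded along a subsequence. This gives \eqref{EqResonant}.
\end{proof}

\end{document}
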